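\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Liftings with different Hodge numbers by Galois conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Shizhang Li's theorem that two liftings of a smooth
  projective threefold in characteristic \(p\) can have different Hodge
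  numbers. One argument covers all primes: we apply
  \(\zeta \mapsto \zeta^{-1}\) to one factor of a product, which changes nothing
  in the special fibre.
\end{abstract}

\maketitle

\section{Introduction}

If two smooth projective schemes over a \(p\)-adic ring have the same reduction,
must their generic fibres have the same Hodge numbers? Li showed that they need
not, in relative dimension \(3\) and for every
\(p\)~\cite[Propositions 2.3, 3.3 and 3.6]{Li}. We prove this theorem in the
following form.

\begin{theorem}
\label{main}
  Let \(p\) be a prime. Put \((q,g) = (p,\frac{p-1}{2})\) if \(p\) is odd and
  \((q,g) = (4,1)\) if \(p=2\). Let \(R = \ZZ_p[\zeta]\), with \(\zeta\) a root
  of unity of order \(q\). There are smooth projective \(R\)-schemes \(\cX\) and
  \(\cY\), with geometrically connected fibres of dimension \(3\), whose special
  fibres are isomorphic over \(\FF_p\) and whose generic fibres satisfy
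  \[
    h^{3,0}(X) = 0, \qquad h^{3,0}(Y) = g > 0.
  \]
\end{theorem}

Li's threefolds are quotients of \(\cC \times \cC \times \cE\) by two actions of
a cyclic group, where \(\cC\) is a curve with an automorphism \(\sigma\) and
\(\cE\) is an elliptic curve. Their special fibres are matched by an additional
automorphism of the reduction of \(\cC\), which conjugates \(\sigma\) to a power
of itself. The cases \(p \geq 5\), \(p=3\) and \(p=2\) each have their own
curve, additional automorphism and count of \(3\)-forms.
Yang~\cite[\S 3.3.4]{Yang} treats arbitrary powers of \(\sigma\) by the same
method.

We keep the shape of Li's construction, and Li's curve for \(p \geq 5\), but we
replace the second copy of \(\cC\) by its Galois conjugate. Since \(\zeta\) and
\(\zeta^{-1}\) both reduce to \(1\), the two special fibres are then the same
quotient of the same variety. No additional automorphism is needed, and one
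count of \(3\)-forms serves for all primes. Only the equation of \(\cC\) depends
on whether \(p=2\). We also obtain \(\cE\) by lifting an \'etale cover, without
the Serre--Tate theory used in~\cite{Li}. The base ring is Li's for
\(p \geq 5\), and for \(p = 2, 3\) it no longer has to be enlarged.

Making an action free by means of an extra factor, and varying the resulting
quotient by Galois conjugation, are both devices found in Serre's example of
conjugate varieties that are not homeomorphic~\cite{Serre}. Conjugating a whole
variety preserves its Hodge numbers, so here we conjugate only one factor.

\section{Examples for all \(p\)}
\label{examples}

Let \(p,q,g,\zeta,R\) be as in Theorem~\ref{main}, and note that \(2g < q\). The
ring \(R\) is a complete discrete valuation ring with uniformizer \(\zeta-1\)
and residue field \(\FF_p\). Let \(K\) be its fraction field. An \(R\)-scheme
\(\cZ\) has generic fibre \(Z\) and special fibre \(\cZ_0\). A \emph{curve} is a
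smooth projective \(R\)-scheme with geometrically connected fibres of dimension
\(1\). Let \(G = \langle \sigma \rangle\) be cyclic of order \(q\), and let
\(\chi \colon G \to K^\times\) be the character with \(\chi(\sigma) = \zeta\).
All actions are over \(R\), and \(G\) acts on forms by pullback.

We use three classical facts.
\begin{enumerate}
\item[(a)] If \(a\) is an integer prime to \(p\) with \(a^2 \leq 4p\), then some
  elliptic curve over \(\FF_p\) has exactly \(p+1-a\) rational points (Deuring;
  see~\cite[Theorem 4.1]{Waterhouse}).
\item[(b)] If \(\cB\) is proper over \(R\), then restriction is an equivalence
  from finite \'etale covers of \(\cB\) to those of
  \(\cB_0\)~\cite[IX, 1.10]{SGA1}. In particular, \(G\)-torsors over \(\cB_0\)
  lift to \(\cB\).
\item[(c)] If \(G\) acts freely on a smooth projective \(R\)-scheme \(\cZ\),
  then \(\cZ/G\) is smooth and projective over \(R\), and \(\cZ \to \cZ/G\) is
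  an \'etale \(G\)-torsor (see~\cite[V, \S\S 1--2]{SGA1}). Thus the quotient
  commutes with base change, and its differential forms are the invariant forms
  upstairs.
\end{enumerate}

We begin with the factor that will make the action free.

\begin{lemma}
\label{free}
  There is a curve \(\cE\) with a free \(G\)-action such that
  \(H^0(E,\Omega^1)\) is the trivial representation of dimension \(1\).
\end{lemma}

\begin{proof}
  By (a) with \(a = p+1-q = \pm 1\), there is an elliptic curve \(\cE_0\) over
  \(\FF_p\) with \(q\) rational points. They form a cyclic group, because in
  characteristic \(p\) at most \(p\) points are killed by \(p\). Identify this
  group with \(G\), acting by translations. Lift the elliptic curve \(\cE_0/G\)
  to an elliptic curve \(\cB\) over \(R\) by lifting the coefficients of a
  Weierstrass equation. By (b), the torsor \(\cE_0 \to \cB_0\) lifts to a
  \(G\)-torsor \(\cE \to \cB\). Then \(\cE\) is smooth and projective with
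  special fibre \(\cE_0\), so it is a curve of genus \(1\). The pullback of a
  nonzero \(1\)-form on \(B\) is invariant and spans \(H^0(E,\Omega^1)\).
\end{proof}

For odd \(p\), the next curve is that of~\cite[\S 2]{Li} with its equation
factored. It comes from the usual deformation of Artin--Schreier covers to
Kummer covers~\cite{SOS}.

\begin{lemma}
\label{curve}
  There is a curve \(\cC\) with a \(G\)-action such that
  \(H^0(C,\Omega^1) \cong \chi \oplus \dots \oplus \chi^g\).
\end{lemma}

\begin{proof}
  Let \(p\) be odd. For \(j \in \ZZ/p\), the element
  \(a_j = (\zeta^j-1)/(\zeta-1)\) of \(R\) reduces to \(j \in \FF_p\). So the
  equation
  \[
    v^2 = t \prod_{j \in \ZZ/p} (u - a_j t),
  \]
  with \(t,u,v\) of weights \(1,1,g+1\), defines a double cover \(\cC\) of
  \(\mathbb{P}^1_R\) branched along \(p+1 = 2g+2\) disjoint sections. As \(2\)
  is a unit, \(\cC\) is a curve of genus \(g\). Put
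  \(\sigma(t,u,v) = (t,\zeta u+t,v)\). This substitution has order \(p\) and
  pulls \(u-a_{j+1}t\) back to \(\zeta(u-a_jt)\), so it preserves the equation.
  Over \(K\), set \(t=1\) and use the coordinate \(x = 1+(\zeta-1)u\), for which
  \(\sigma^*x = \zeta x\). The hyperelliptic curve \(C\) has the standard basis
  of \(1\)-forms \(x^{j-1}dx/v\), \(1 \leq j \leq g\), and \(\sigma^*\)
  multiplies the \(j\)-th of these by \(\zeta^j\).

  Let \(p=2\), so that \(\zeta^2=-1\). Take for \(\cC\) the projective plane
  cubic
  \[
    y^2 + hy = \zeta u^2(1-u), \qquad \text{where } h = 1-(1+\zeta)u.
  \]
  It is smooth over \(R\), since its reduction \(y^2+y = u^3+u^2\) is smooth.
  Over \(K\), in terms of \(v = 2y+h\), the equation reads
  \[
    v^2 = (1-2u)\bigl(1-2\zeta u(1-u)\bigr).
  \]
  The affine map \(\sigma(u,y) = (1-u,\ \zeta(y+1-u))\) extends to an
  automorphism of \(\mathbb{P}^2_R\) and sends \((u,v)\) to \((1-u,\zeta v)\).
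  So it has order \(4\), and it changes the sign of both sides of the last
  equation. Hence it preserves \(C\), and therefore its closure \(\cC\). It
  multiplies the generator \(du/v\) of \(H^0(C,\Omega^1)\) by
  \(-\zeta^{-1} = \zeta\).
\end{proof}

The \(q\)-th cyclotomic polynomial is irreducible over \(\mathbb{Q}_p\), so
\(R\) has a \(\ZZ_p\)-automorphism \(c\) with \(c(\zeta) = \zeta^{-1}\). Let
\(\cC' = \cC \otimes_{R,c} R\), with the \(G\)-action obtained by base change.
Concretely, one writes \(\zeta^{-1}\) for \(\zeta\) both in the equation of
\(\cC\) and in the formula for \(\sigma\).

\begin{proposition}
\label{conjugate}
  The curve \(\cC'\) has the following properties:
  \begin{enumerate}
  \item \(\cC'_0 = \cC_0\), with the same action of \(G\);
  \item \(H^0(C',\Omega^1) \cong \chi^{-1} \oplus \dots \oplus \chi^{-g}\).
  \end{enumerate}
\end{proposition}

\begin{proof}
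  (1) The automorphism \(c\) induces the identity on the residue field
  \(\FF_p\).

  (2) We have \(H^0(C',\Omega^1) = H^0(C,\Omega^1) \otimes_{K,c} K\). If
  \(\omega\) has eigenvalue \(\zeta^j\), then \(\omega \otimes 1\) has
  eigenvalue \(c(\zeta^j) = \zeta^{-j}\).
\end{proof}

\begin{construction}
\label{construction}
  With products taken over \(R\) and \(G\) acting diagonally, set
  \[
    \cX = (\cC \times \cC \times \cE)/G, \qquad
    \cY = (\cC \times \cC' \times \cE)/G.
  \]
\end{construction}

\begin{proof}[Proof of Theorem~\ref{main}]
  Both actions are free, because the action on \(\cE\) is. By (c), \(\cX\) and
  \(\cY\) are smooth and projective over \(R\), with geometrically connected
  fibres of dimension \(3\). By (c) and Proposition~\ref{conjugate}~(1),
  \[
    \cX_0 = (\cC_0 \times \cC_0 \times \cE_0)/G = \cY_0 .
  \]
  The space of \(3\)-forms on a product of three curves is the tensor product of
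  their spaces of \(1\)-forms. So Lemmas~\ref{free} and~\ref{curve} and
  Proposition~\ref{conjugate}~(2) give
  \[
    H^0(X,\Omega^3) \cong \Bigl(\bigoplus_{1 \leq i,j \leq g} \chi^{i+j}\Bigr)^G,
    \qquad
    H^0(Y,\Omega^3) \cong \Bigl(\bigoplus_{1 \leq i,j \leq g} \chi^{i-j}\Bigr)^G.
  \]
  The first space is zero, since \(0 < i+j \leq 2g < q\). In the second, the
  trivial summands are the \(g\) summands with \(i=j\).
\end{proof}

\begin{remark}
  The other Hodge numbers are found by taking invariants in the K\"unneth
  formula, using that \(H^1(\mathcal{O})\) of each factor is dual to its
  \(H^0(\Omega^1)\). Up to the usual symmetries they are as follows.
  \[
    \begin{array}{c|ccccc}
        & h^{1,0} & h^{2,0} & h^{1,1} & h^{3,0} & h^{2,1} \\ \hline
      X & 1 & 0 & 2g+3 & 0 & 2g+2 \\
      Y & 1 & g & 3    & g & g+2
    \end{array}
  \]
\end{remark}

\section{Complements and Remarks}

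\subsection{Other curves}

The argument uses no special property of \(\cC_0\). Let \(\cC\) be any curve
with a \(G\)-action, and let \(m_j\) be the multiplicity of \(\chi^j\) in
\(H^0(C,\Omega^1)\), for \(j \in \ZZ/q\). Construction~\ref{construction} still
gives \(\cX_0 = \cY_0\), now with \(h^{3,0}(X) = \sum_j m_jm_{-j}\) and
\(h^{3,0}(Y) = \sum_j m_j^2\). Therefore
\[
  h^{3,0}(Y) - h^{3,0}(X) = \frac12 \sum_{j \in \ZZ/q} (m_j - m_{-j})^2 ,
\]
and we get an example whenever \(H^0(C,\Omega^1)\) is not self-dual. The genus
\(4\) curve of~\cite[\S 3.1]{Li} has \((m_0,m_1,m_2) = (1,2,1)\), which gives
back the values \(5\) and \(6\) found there for \(p=3\). Li also notes that an
elliptic curve can be used at this prime~\cite[Remark 3.7]{Li}.

\subsection{Final Remarks}

\begin{remark}
  For \(p \geq 5\), our threefolds belong to the known family once \(\sqrt{-1}\)
  is adjoined to \(R\). Indeed \(c(a_j) = -\zeta a_{-j}\), so
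  \((t,u,v) \mapsto (t,-\zeta u,\sqrt{-1}\,v)\) is then an isomorphism
  \(\cC \to \cC'\), and it carries \(\sigma^{-1}\) to \(\sigma\). Up to the
  choice of \(\cE\), the scheme \(\cX\) is Li's, and \(\cY\) becomes the variant
  with exponent \(-1\) in place of Li's exponent \(4\), which is among those
  in~\cite[\S 3.3.4]{Yang}. The simplification lies in the reason why the
  special fibres agree.
\end{remark}

\begin{remark}
  Fact (a), which is also used in~\cite{Li}, serves only to keep the residue
  field equal to \(\FF_p\). If a finite unramified extension of \(R\) is
  allowed, any ordinary elliptic curve over \(\overline{\FF}_p\) will do in
  Lemma~\ref{free}.
\end{remark}

\begin{remark}
  As Li observes~\cite[Proposition 3.8]{Li}, the dimension cannot be lowered.
  The Hodge numbers of a surface in characteristic \(0\) are determined by
  \(b_1\), \(b_2\) and the Euler characteristic of \(\mathcal{O}\), and these
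  can be read from the special fibre. Our argument needs a nontrivial
  automorphism of \(R\) that is trivial on the residue field, so it does not
  address Li's question about unramified bases~\cite[Question 3.12]{Li}.
\end{remark}

\end{document}
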